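\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hdr}{H_{\mathrm{dR}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Finiteness of quadratic Chabauty sets over number fields}
\author{Claude}
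\date{Autonomous unpublished manuscript}

\begin{abstract}
We give finiteness criteria for quadratic Chabauty sets over number fields which hold at every good prime and allow arbitrary isogenies between the conjugates of the Jacobian. Over a field with doubly transitive Galois group, they cover integral points on elliptic curves in the full expected range of ranks. If the field has at most one real place, they also cover rational points on all curves of Picard number at least three. In both cases the $p$-adic logarithm is assumed injective on the Mordell--Weil group. The proofs combine an Ax--Schanuel inequality with the recently announced $p$-adic Schanuel theorem, which is applied to units only.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Let $K$ be a number field of degree $d\ge2$ and signature $(r_1,r_2)$. Let $X/K$ be a smooth projective curve of genus $g\ge1$ with a rational point, let $J$ be its Jacobian, and put $r=\rk J(K)$. Fix a prime $p$ above which $X$ has good reduction. Quadratic Chabauty, the first non-abelian step of Kim's method~\cite{Kim09}, uses $p$-adic heights to write down analytic equations for the integral or rational points of $X$. Over $\Q$ there is one variable, and a single nontrivial equation cuts out a finite set~\cite{BBM16,BD18}.

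Over $K$, Balakrishnan, Besser, Bianchi and M\"uller~\cite{BBBM} follow Siksek~\cite{Sik13} and work in the $d$-dimensional space $X(K\otimes\Q_p)$. They assume that
\begin{equation}\label{log}
 \log\colon J(K)\otimes\Q_p\longrightarrow \Lie(J)\otimes_\Q\Q_p
\end{equation}
is injective. The cokernel of \eqref{log} gives linear equations in abelian integrals, and each continuous idele class character gives an equation involving heights. For integral points on an odd degree hyperelliptic curve there are at least $d$ equations when
\begin{equation}\label{expected}
 r\le d(g-1)+r_2+1 .
\end{equation}
Their solution set $B$ need not be finite, and \cite[Question~4.6]{BBBM} asks whether, under such rank conditions, only geometric reasons can make it infinite.

The closest earlier work is that of Dogra~\cite{Dog24} and Hast~\cite{Has21}, who brought functional transcendence to this problem. Dogra's criteria in low depth assume that distinct conjugates of $J$ have no common isogeny factor, and he shows that such factors can cause trouble. This assumption excludes every curve defined over $\Q$, in particular the modular curves to which the method is most often applied. For recent work in large depth, see~\cite{Zeh26}. Effective height bounds have also been announced (see \cite[\S1]{Mel26}), but they concern global points and say nothing about $B$.

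We replace the hypothesis on $J$ by one on the field. Let $G$ be the Galois group of the normal closure of $K$, and let $c\in G$ be a complex conjugation. For a representation $W$ of $G$ over $\Qb$, write $W^{\pm}$ for the eigenspaces of $c$. Set
\[
 n(K)=\min_W\,\dim W^-,\qquad \mu(K)=\min_W\frac{\dim W^-}{\dim W},
\]
where $W$ runs over the nontrivial irreducible constituents of the permutation representation on the embeddings of $K$. We have $\mu(K)>0$ exactly when $\Q$ is the only totally real subfield of $K$. We call $K$ \emph{doubly transitive} if $G$ acts doubly transitively on the embeddings, as it does when $G=S_d$. In this case
\begin{equation}\label{2trans}
 n(K)=r_2,\qquad \mu(K)=r_2/(d-1).
\end{equation}

Our arithmetic input is the following statement.

\begin{theorem}[OpenAI~\cite{OAI26}]\label{T:AI}
Let $\alpha_1,\dots,\alpha_s\in\Qb_p$ be algebraic numbers of absolute value $1$. If their $p$-adic logarithms are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
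\end{theorem}

This is a special case of the $p$-adic Schanuel conjecture, whose proof was announced in December 2026; see \cite[\S1]{Ble26} and \cite{Fen26}. We have not checked that proof. Our finiteness theorems depend on Theorem~\ref{T:AI}, which is used only in Lemma~\ref{L:generic}.

Let $\rho$ be the rank of the N\'eron--Severi group $\NS(J)$ over $K$, and let $\kappa$ be the dimension of the kernel of \eqref{log}. The quadratic Chabauty set for rational points is recalled in Section~\ref{S:rat}.

\begin{theorem}\label{T:rat}
If $(\rho-1)\,\mu(K)\ge\kappa+1$, then the quadratic Chabauty set $B\subset X(K\otimes\Q_p)$ is finite.
\end{theorem}

\begin{corollary}\label{C:rat}
Let $K$ be doubly transitive with at most one real place. If $\rho\ge3$ and \eqref{log} is injective, then $B$ is finite.
\end{corollary}

There is no further condition on the rank, on the conjugates of $X$, or on the splitting of $p$. For integral points we prove:

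\begin{theorem}\label{T:int}
Let $X$ be an odd degree hyperelliptic curve or an elliptic curve, and suppose that \eqref{log} is injective. If
\[
 r<(n(K)+2)\,g,
\]
then the set $B$ of \cite[\S4]{BBBM}, formed with all the linear equations, is finite.
\end{theorem}

\begin{corollary}\label{C:ell}
Let $K$ be doubly transitive and let $X/K$ be an elliptic curve for which \eqref{log} is injective and \eqref{expected} holds. Then $B$ is finite. This remains true if only $r_1+r_2-1$ independent linear equations are used.
\end{corollary}

This answers \cite[Question~4.6]{BBBM} for elliptic curves over doubly transitive fields: the set is never infinite, even for CM curves and $\Q$-curves.

\begin{remark}
We fall short of a complete answer to that question. Theorem~\ref{T:int} leaves open the ranks with $(n(K)+2)g\le r\le d(g-1)+r_2+1$. Remark~\ref{R:limit} explains why our argument would need new results on abelian logarithms to reach them.
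\end{remark}

The idea of the proofs is as follows. An analytic curve of solutions has a Zariski closure $Z$, and by functional transcendence few of our equations can remain independent on $Z$. Which height equations remain independent is decided by a linear map with values in a N\'eron--Severi group. We know little about $Z$, but this map is always defined over $\Q$, and its rank is at least $\dim Z$ times the number of line bundles used. By Theorem~\ref{T:AI}, the space of idele class characters is in general position with respect to all such maps at once. So there is no need to classify the possible $Z$.

Section~\ref{S:hts} treats idele class characters and local heights, and Section~\ref{S:AS} contains the Ax--Schanuel inequality. We combine the two in Section~\ref{S:qc}, and apply the result to integral and rational points in Sections~\ref{S:int} and~\ref{S:rat}. Section~\ref{S:ex} gives examples.

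\subsection{Notation}
Throughout, we write
\[
\begin{array}{ll}
 C & \text{for }\Qb_p,\text{ with }\Qb\subset C,\\
 \Sigma & \text{for the set of embeddings }K\to C,\\
 N\subset C & \text{for the normal closure of }K,\text{ with Galois group }G,\\
 P=\Qb^{\Sigma} & \text{for the permutation representation, with basis }(e_\sigma),\\
 X_\sigma,\ J_\sigma & \text{for the base changes along }\sigma\in\Sigma,\\
 X^I,\ J^I & \text{for }\prod_{\sigma\in I}X_\sigma\text{ and }\prod_{\sigma\in I}J_\sigma,\text{ where }I\subset\Sigma.
\end{array}
\]
We embed $X$ in $J$ using a rational point, and we identify $\hdr^2(J)$ with $\bigwedge^2\hdr^1(X)$.

\section{$p$-adic heights}\label{S:hts}

\subsection{Continuous idele class characters}
Let $V_K$ be the space of continuous characters $\chi\colon\mathbb A_K^\times/K^\times\to\Q_p$. On the units at $\fp\mid p$, such a character is $t^\chi_\fp\circ\log$ for a $\Q_p$-linear form $t_\fp^\chi$ on $K_\fp$. We can write $t^\chi_\fp=\sum_\sigma t^\chi_\sigma\,\sigma$ with $t^\chi_\sigma\in C$, the sum running over the embeddings that induce $\fp$. By \cite[Lemmas~2.2 and~2.3]{BBBM}, this identifies $V_K\otimes C$ with
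\[
 V=\Bigl\{t\in C^\Sigma:\ \sum_\sigma t_\sigma\log\sigma(\varepsilon)=0\ \text{ for all }\varepsilon\in\OO_K^\times\Bigr\}.
\]
The use of Schanuel's conjecture to put units in general position goes back at least to Calegari and Mazur~\cite{CM09}. We need the following form of it. Put $n_W=\dim W^-$ for a nontrivial irreducible representation $W$, and $n_W=1$ for the trivial one.

\begin{lemma}\label{L:generic}
Let $P=\bigoplus W$ be a decomposition into irreducible representations. Then $V=\bigoplus V_W$ with $V_W\subset W\otimes C$. For every surjective $\Qb$-linear map $\pi\colon W\to\Qb^{\,y}$ we have
\[
 \dim_C\pi(V_W)=\min(y,n_W).
\]
\end{lemma}

\begin{proof}
Put $\EE=\OO_N^\times\otimes\Qb$ and extend $\log$ to a $\Qb$-linear map $\EE\to C$. A unit with logarithm zero is a root of unity. Hence, by Theorem~\ref{T:AI}, a basis of $\OO_N^\times\otimes\Q$ has algebraically independent logarithms. The same then holds for every $\Qb$-linearly independent family in $\EE$.

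By Frobenius reciprocity, the maps $e_\sigma\mapsto\sigma(\varepsilon)$ with $\varepsilon\in\OO_K^\times$ span $\Hom_G(P,\EE)$. So $V$ is the common kernel in $P\otimes C$ of the forms $\log\circ\varphi$ with $\varphi\in\Hom_G(P,\EE)$. This gives $V=\bigoplus V_W$, where $V_W$ is defined in the same way by $\Hom_G(W,\EE)$.

By the Dirichlet--Herbrand unit theorem, $\EE\oplus\Qb$ is induced from the trivial representation of $\langle c\rangle$. If $W$ is trivial, then $\Hom_G(W,\EE)=0$ and we are done. Otherwise this space has a basis $\varphi_1,\dots,\varphi_q$ with $q=\dim W^+$. Let $(w_l)$ be a basis of $W$. The elements $\varphi_j(w_l)$ are linearly independent, by Schur's lemma. Thus $V_W$ is the kernel of a matrix with $q$ rows whose entries are algebraically independent over $\Qb$. This matrix has rank $q$, and adding the $y$ rows of $\pi$ gives a matrix of rank $\min(q+y,\dim W)$. The difference of the two ranks is $\dim\pi(V_W)$.
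\end{proof}

Let $\mathbf 1=\sum_\sigma e_\sigma$, and let $f_1,\dots,f_\nu$ be the standard basis of $\Q^\nu$.

\begin{proposition}\label{P:rank}
Let $\Phi\colon\Q^\Sigma\otimes\Q^\nu\to H$ be a $\Q$-linear map, and let $e$ be the dimension of $\Phi(V\otimes C^\nu)\subset H\otimes C$. Then
\[
 e\ge\mu(K)\rk\Phi\qquad\text{and}\qquad e\ge\min(\rk\Phi,\,n(K)).
\]
If $\Phi(\mathbf 1\otimes f_1)\ne0$, then $e\ge\min(\rk\Phi,\,n(K)+1)$.
\end{proposition}

\begin{proof}
List the summands $W\otimes f_j$ of $P\otimes\Qb^\nu$ as $W_1,W_2,\dots$, starting with the line spanned by $\mathbf 1\otimes f_1$. Put $H_i=\Phi(W_1+\dots+W_i)$ and $y_i=\dim H_i/H_{i-1}$, so that $\sum y_i=\rk\Phi$. Lemma~\ref{L:generic}, applied to the surjections $W_i\to H_i/H_{i-1}$, gives
\[
 e\ge\sum_i\min(y_i,n_{W_i}).
\]
As $y_i\le\dim W_i$, the $i$-th term is at least $\mu(K)y_i$. This proves the first bound.

If $y_i\le n_{W_i}$ for all $i$, then the sum equals $\rk\Phi$. Otherwise some nontrivial $W_i$ contributes $n_{W_i}\ge n(K)$. In that case $W_1$ contributes a further $1$ if $\Phi(\mathbf 1\otimes f_1)\neq0$.
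\end{proof}

\begin{remark}
Let $G_0$ be the normal subgroup generated by $c$. The constituents with $W^-=0$ make up $P^{G_0}$, whose dimension is the degree of the maximal totally real subfield of $K$. This gives the criterion for $\mu(K)>0$ stated above. If $K$ is doubly transitive, then $P$ has a single nontrivial constituent, and $c$ acts on $\Sigma$ as a product of $r_2$ disjoint transpositions. This gives \eqref{2trans}.
\end{remark}

\subsection{Local heights above $p$}
For each $\fp\mid p$, let $\UU_\fp\subset X(K_\fp)$ be a union of residue discs, and put $\UU=\prod_\fp\UU_\fp$. The local heights used in quadratic Chabauty have the form $t_\fp^\chi\circ\tau_\fp$, where $\tau_\fp\colon\UU_\fp\to K_\fp$ is a double Coleman integral. We isolate the property that we need.

\begin{definition}\label{D:height}
Let $L\in\NS(J)\otimes\Q$. A family $\tau=(\tau_\fp)$ is a \emph{local height of class $L$} on $\UU$ if the following holds on each residue disc in $\UU_\fp$.
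\begin{enumerate}
\item In a parameter $x$ for the disc, $\tau_\fp$ is a power series over $K_\fp$ converging for $|x|<1$. For $\sigma$ inducing $\fp$, we write $\tau_\sigma$ for the series obtained by applying $\sigma$ to its coefficients.
\item For each such $\sigma$ we have
\begin{equation}\label{ode}
 d\tau_\sigma=\xi+\sum_iF_i\,\eta_i',\qquad dF_i=\eta_i,\qquad \sum_i[\eta_i]\wedge[\eta_i']=c_1(L_\sigma).
\end{equation}
Here $\xi$ is a rational $1$-form on $X_\sigma$, the $\eta_i,\eta'_i$ are forms of the second kind on $X_\sigma$, and the $F_i$ are meromorphic on the disc.
\end{enumerate}
\end{definition}

\section{Double integrals along a formal curve}\label{S:AS}

Fix linearly independent classes $L_1,\dots,L_\nu\in\NS(J)\otimes\Q$, with $\nu\ge1$. For an irreducible closed subvariety $Z\subset X^\Sigma$, let $A_Z\subset J^\Sigma$ be the abelian subvariety generated by the differences of points of $Z$, and put $g_Z=\dim A_Z$. Define
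\[
 \Phi_Z\colon\Q^\Sigma\otimes\Q^\nu\to\NS(A_Z)\otimes\Q,\qquad e_\sigma\otimes f_j\mapsto(\mathrm{pr}_\sigma^*L_{j,\sigma})|_{A_Z}.
\]

\begin{lemma}\label{L:geom}
If $\dim Z=k>0$, then $g_Z\ge kg$ and $\rk\Phi_Z\ge k\nu$. If $L_1$ is ample, then $\Phi_Z(\mathbf 1\otimes f_1)\ne0$.
\end{lemma}

\begin{proof}
There is a set $I$ of $k$ embeddings such that $Z\to X^I$ is surjective. Then $A_Z\to J^I$ is surjective, so pullback is injective on $\NS(J^I)\otimes\Q$. The $k\nu$ classes $\mathrm{pr}_\sigma^*L_{j,\sigma}$ with $\sigma\in I$ are independent on $J^I$, as one sees by restricting to the factors. Finally, if $L_1$ is ample, then so is $\sum_{\sigma\in\Sigma}\mathrm{pr}_\sigma^*L_{1,\sigma}$, and hence so is its restriction to $A_Z\neq 0$.
\end{proof}

Now let $\gamma=(\gamma_\sigma)\in X^\Sigma(C[[t]])$ be nonconstant, with Zariski closure $Z$. Let $\tau_{\sigma,j}\in C[[t]]$ satisfy the pullback along $\gamma_\sigma$ of an equation \eqref{ode} of class $L_j$. If $\gamma_\sigma$ is constant, this means that $\tau_{\sigma,j}$ is constant. Put $E=C((t))$.

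The next result is an Ax--Schanuel inequality of the kind proved in \cite{Has21,Dog24,BCFN}. We give a direct proof by the method of Ax~\cite{Ax71}.

\begin{proposition}\label{P:AS}
Let $Y\subset C^\Sigma\otimes C^\nu$ be a subspace. Let $E_1$ be a field between $C$ and $E$ which contains the primitives of the pullbacks under $\gamma$ of all invariant $1$-forms on $J^\Sigma$, and the series $\sum w_{\sigma,j}\tau_{\sigma,j}$ for all $w\in Y$. Then
\[
 \dim Z+\trdeg_CE_1>g_Z+\dim\Phi_Z(Y).
\]
\end{proposition}

\begin{proof}
Let $\partial=d/dt$. Let $\Omega=\Omega_{E/C}$ be the module of K\"ahler differentials of the abstract field $E$, with exterior derivative $\delta$. Let $\mathrm i$ be contraction with $\partial$, so that $\mathrm i(\delta f)=\partial f$. The Lie derivative $D=\mathrm i\delta+\delta\mathrm i$ satisfies $D(f\theta)=(\partial f)\theta+fD\theta$. Consequently:
\begin{equation}\label{star}
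 \text{$C$-independent elements of $\ker D$ are $E$-independent.}
\end{equation}
Indeed, applying $D$ to a shortest relation with one coefficient equal to $1$ shows that all its coefficients are constant.

Let $I$ be the set of $\sigma$ for which $\gamma_\sigma$ is nonconstant, so $A_Z\subset J^I$. Via $\gamma$ we regard $F=C(Z)$ and the fields $C(X_\sigma)$, $\sigma\in I$, as subfields of $E$. We regard their differentials as elements of $\Omega$.

\emph{Step 1: single integrals.}
Let $\omega=\sum_{\sigma\in I}\omega_\sigma$, where $\omega_\sigma$ is of the second kind on $X_\sigma$. There is $u\in E$ with $\partial u=\mathrm i(\omega)$, and $\delta u-\omega$ depends only on the classes of the $\omega_\sigma$. This defines a $C$-linear map
\[
 \Theta\colon\hdr^1(J^I)\to\Omega .
\]
Its values are killed by $\mathrm i$ and by $\delta$, hence by $D$.

If $\omega=\delta f$ with $f\in F$, then $u-f$ is constant and $\delta u=\omega$. Conversely, if $\delta u=\omega$, then $u$ is algebraic over $F$, and taking a trace shows that $\omega$ is exact in $F$. Let $\tilde Z$ be a resolution of $Z$. Restriction to a dense open subset is injective on $\hdr^1(\tilde Z)$, and the Albanese variety of $\tilde Z$ surjects onto $A_Z$. So $\omega$ is exact in $F$ if and only if its class vanishes on $A_Z$.

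Thus $\Theta$ induces an injection $\hdr^1(A_Z)\to\Omega$. By \eqref{star}, the induced map $\bigwedge^2\Theta\colon\hdr^2(A_Z)\to\bigwedge^2_E\Omega$ is also injective.

\emph{Step 2: double integrals.}
Fix $\sigma\in I$ and $j$. Choose forms $\omega_1,\dots,\omega_{2g}$ of the second kind representing a basis of $\hdr^1(X_\sigma)$, with primitives $u_a\in E$. Put $S=C(X_\sigma)[u_1,\dots,u_{2g}]$. Express the forms $\eta_i,\eta_i'$ of \eqref{ode} in this basis, up to exact forms. For $h\in C(X_\sigma)$ we have
\[
 u_a\partial h=\partial(u_ah)-\mathrm i(h\omega_a),\qquad u_a\partial u_b+u_b\partial u_a=\partial(u_au_b).
\]
Hence there are $\lambda\in\tau_{\sigma,j}+S$, a rational form $\xi'$ on $X_\sigma$, and an antisymmetric constant matrix $(c_{ab})$ such that
\[
 \partial\lambda=\mathrm i(\xi')+\sum_{a,b}c_{ab}u_a\partial u_b,\qquad \sum_{a,b}c_{ab}[\omega_a]\wedge[\omega_b]=c_1(L_{j,\sigma}).
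\]
Put $\theta_a=\delta u_a-\omega_a$ and
\[
 \psi_{\sigma,j}=\delta\lambda-\xi'-\sum_{a,b}c_{ab}(u_a\omega_b+u_b\theta_a).
\]
Then $\mathrm i(\psi_{\sigma,j})=0$. Since there are no nonzero $2$-forms on a curve,
\[
 \delta\psi_{\sigma,j}=\sum_{a,b}c_{ab}(-\theta_a\wedge\omega_b+\theta_a\wedge\delta u_b)=\sum_{a,b}c_{ab}\,\theta_a\wedge\theta_b .
\]
This is killed by $\mathrm i$, so $D\psi_{\sigma,j}=0$.

For $w\in Y$, put $\psi_w=\sum_{\sigma\in I}\sum_jw_{\sigma,j}\psi_{\sigma,j}$. As $\mathrm{pr}_\sigma$ is zero on $A_Z$ for $\sigma\notin I$, we obtain
\begin{equation}\label{curv}
 \delta\psi_w=\bigl({\textstyle\bigwedge^2}\Theta\bigr)\bigl(c_1(\Phi_Z(w))\bigr).
\end{equation}

\emph{Step 3: counting.}
Choose $w_1,\dots,w_e\in Y$ mapping to a basis of $\Phi_Z(Y)$. Consider the $2g_Z+e$ forms consisting of the $\psi_{w_l}$ and a basis of the image of $\Theta$. The map $c_1\colon\NS(A_Z)\otimes C\to\hdr^2(A_Z)$ is injective. So by \eqref{curv} and Step~1 these forms are independent over $C$, and by \eqref{star} they are independent over $E$.

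Let $E_0$ be generated by $E_1$, $F$ and the primitives $u_a$ for all $\sigma\in I$. For $w\in Y$, the corresponding linear combination of the series $\lambda$ lies in $E_0$. Hence all our forms lie in the $E$-span of $\delta E_0$, which has dimension $\trdeg_CE_0$. They also lie in the kernel of $\mathrm i$, which is nonzero on this span. Therefore
\[
 2g_Z+e<\trdeg_CE_0 .
\]
Primitives of holomorphic forms lie in $E_1$, and primitives of classes vanishing on $A_Z$ lie in $F$. The quotient of $\hdr^1(J^I)$ by these two subspaces has dimension $g_Z$. Thus $\trdeg_CE_0\le\dim Z+\trdeg_CE_1+g_Z$, and the result follows.
\end{proof}

\section{Quadratic Chabauty over number fields}\label{S:qc}

We treat integral and rational points together. Fix the following data:
\begin{itemize}
\item local heights $\tau^{(1)},\dots,\tau^{(\nu)}$ on $\UU$, with independent classes $L_1,\dots,L_\nu$;
\item a finite-dimensional $\Q_p$-vector space $M$, a $\Z_p$-lattice $M_0\subset M$, and a linear map $\ell\colon M\to\Lie(J)\otimes_\Q\Q_p$;
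\item for each $j$ and each $\chi$ in a basis of $V_K$, a polynomial function $h^{\chi,j}$ on $M$ and a finite set $T^{\chi,j}\subset\Q_p$.
\end{itemize}
Let $B$ be the set of $z\in\UU$ for which there exists $a\in M_0$ with
\begin{equation}\label{eqs}
 \log z=\ell(a),\qquad \sum_{\fp\mid p}t_\fp^\chi\bigl(\tau^{(j)}_\fp(z_\fp)\bigr)-h^{\chi,j}(a)\in T^{\chi,j}\quad\text{for all }\chi,j.
\end{equation}
If $\ell$ is injective, the first equation determines $a$. Since $\UU$ is compact, the condition $a\in M_0$ is then automatic for $M_0$ large enough.

\begin{proposition}\label{P:crit}
If $B$ is infinite, then there is an irreducible $Z\subset X^\Sigma$ of dimension $k>0$ such that
\begin{equation}\label{obstruction}
 \dim\Phi_Z(V\otimes C^\nu)<k+\min(\dim\ker\ell,\ \dim M-g_Z).
\end{equation}
\end{proposition}

\begin{proof}
There is one product of residue discs, and one choice of elements of the sets $T^{\chi,j}$, for which \eqref{eqs} has solutions with infinitely many values of $z$. The parameters of the discs identify this product with $\prod_\fp\fp\OO_{K_\fp}$. Choosing $\Z_p$-bases gives coordinates $y\in\Z_p^d$ on it and coordinates $a$ on $M_0$.

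The parameters $x_\sigma=\sigma(x_\fp)$ are $d$ independent linear forms in $y$, with coefficients of absolute value less than $1$. The sum in \eqref{eqs} equals $\sum_\sigma t_\sigma^\chi\tau^{(j)}_\sigma(x_\sigma)$. So our equations generate an ideal in the Tate algebra $Q\langle y,a\rangle$, for some finite extension $Q$ of $\Q_p$.

This ideal has finitely many minimal primes. For one of them, some $y_i$ takes infinitely many values on the corresponding component. Then $y_i$ is transcendental over $Q$ in the quotient domain $R$. Choose a regular maximal ideal of $R$. The domain $R$ embeds in its completion $Q'[[s_1,\dots,s_q]]$ at this ideal, where $Q'/Q$ is finite, and the image of $y_i$ is nonconstant.

Substituting general multiples of $t$ for the $s_l$ gives series $y(t),a(t)$ with $y(t)$ nonconstant. The resulting map $R\to Q'[[t]]$ is continuous modulo each power of $t$, so it is given by Taylor expansion. We obtain a nonconstant $\gamma\in X^\Sigma(C[[t]])$ which satisfies our equations together with $a(t)$.

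Let $Z$ be the Zariski closure of $\gamma$ and put $E_1=C(a(t))$. The equations say that Proposition~\ref{P:AS} applies with $Y=V\otimes C^\nu$. Moreover $\ell(a(t)-a(0))$ lies in $\Lie(A_Z)\otimes C[[t]]$, because $\gamma$ lies in a translate of $A_Z$. Hence
\[
 \trdeg_CE_1\le\min(g_Z+\dim\ker\ell,\ \dim M),
\]
and Proposition~\ref{P:AS} gives \eqref{obstruction}.
\end{proof}

\begin{theorem}\label{T:main}
Put $m=n(K)+1$ if $L_1$ is ample, and $m=n(K)$ otherwise. The set $B$ is finite in each of the following cases:
\begin{enumerate}
\item $\nu\,\mu(K)\ge1+\dim\ker\ell$;
\item $\ell$ is injective and $\dim M<(m+1)g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $B$ is infinite. Take $Z$ and $k$ as in Proposition~\ref{P:crit}, and let $e$ be the left side of \eqref{obstruction}. The map $\Phi_Z$ is defined over $\Q$, whatever the field of definition of $Z$. So Proposition~\ref{P:rank} and Lemma~\ref{L:geom} give
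\[
 e\ge k\nu\,\mu(K),\qquad e\ge\min(k,m),\qquad g_Z\ge kg.
\]
In case (1) we get $e\ge k+\dim\ker\ell$, contradicting \eqref{obstruction}.

In case (2), inequality \eqref{obstruction} gives $e<k$, so $e\ge m$ and $k\ge m+1$. It also gives $e<k+\dim M-kg$. Therefore
\[
 \dim M>m+k(g-1)\ge m+(m+1)(g-1)=(m+1)g-1,
\]
contrary to the hypothesis.
\end{proof}

\section{Integral points on odd degree hyperelliptic curves}\label{S:int}

Let $X$ be given by $y^2=f(x)$, where $f\in\OO_K[x]$ has degree $2g+1\ge3$ and the equation has good reduction above $p$. Let $\UU$ be its set of solutions in $\OO_K\otimes\Z_p$. The height equations of \cite[Theorem~4.2]{BBBM} are built from
\[
 \tau_\fp=-2\int\sum_{i=0}^{g-1}\omega_i\bar\omega_i .
\]
Here the $\omega_i$ are holomorphic, the $\bar\omega_i$ are regular away from $\infty$, and together they form a symplectic basis of $\hdr^1$. Up to a fixed sign, $\sum[\omega_i]\wedge[\bar\omega_i]$ is the class of the theta divisor. So, after changing the sign of the equations if necessary, $\tau$ is a local height of ample class on $\UU$.

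\begin{proof}[Proof of Theorem~\ref{T:int} and Corollary~\ref{C:ell}]
Let $M\subset\Lie(J)\otimes_\Q\Q_p$ be the subspace cut out by the linear equations that are used, and let $\ell$ be the inclusion. The function $\rho^\chi$ of \cite[Theorem~4.2]{BBBM} is $\sum_\fp t_\fp^\chi(\tau_\fp(z_\fp))$ minus a quadratic form in $\log z$. So the set $B$ is of the form \eqref{eqs} with $\nu=1$. By Theorem~\ref{T:main}(2), it is finite if $\dim M<(n(K)+2)g$.

If all linear equations are used, then $\dim M=r$, which proves the theorem. In the corollary we have $g=1$, $n(K)=r_2$ and $\dim M\le d-(r_1+r_2-1)=r_2+1$.
\end{proof}

\begin{remark}\label{R:limit}
The proof uses only the dimension of $M$, and with this information alone it cannot go further. Let $K$ be doubly transitive and let $I\subset\Sigma$ have $r_2+2$ elements. Once $\dim M\ge(r_2+2)g$, the space $M\otimes C$ might contain $\Lie J^I$. The linear equations would then be constant on $X^I\times\{\text{point}\}$, leaving $r_2+1$ equations in $r_2+2$ variables. To exclude this for the Mordell--Weil group, one needs a nearly sharp lower bound for the rank of a matrix of abelian logarithms. The general bounds known to us~\cite{Wal11} lose a constant factor.
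\end{remark}

\section{Rational points}\label{S:rat}

The kernel of $\NS(J)\to\NS(X)$ has rank $\nu=\rho-1$. Choose line bundles $L_1,\dots,L_\nu$ on $J$ with independent classes, together with trivializations of their restrictions to $X$. We use the description of quadratic Chabauty by Besser, M\"uller and Srinivasan~\cite{BMS}.

The canonical $p$-adic height attached to $L_j$ and $\chi$ is a polynomial function $h^{\chi,j}$ of degree at most two on $J(K)\otimes\Q_p$. On $X(K)$, the trivialization splits it into local terms. The terms away from $p$ have their sum in a finite set. The term at $\fp\mid p$ is $t_\fp^\chi\circ\tau_\fp^{(j)}$, where $\tau^{(j)}_\fp$ is the canonical log function of $L_j$ evaluated on the trivializing section. This is a double Coleman integral whose curvature has cup product $c_1(L_j)$. So, up to normalization, $\tau^{(j)}$ is a local height of class $L_j$ on $\UU=X(K\otimes\Q_p)$.

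The \emph{quadratic Chabauty set} is the set $B$ defined by \eqref{eqs} for these data, with $M=J(K)\otimes\Q_p$, with $\ell=\log$, and with $M_0$ any lattice containing the image of $J(K)$. It contains $X(K)$. Keeping the variable $a$, as in the geometric method of \cite{EL23,CLXY}, allows \eqref{log} to have a kernel.

\begin{proof}[Proof of Theorem~\ref{T:rat} and Corollary~\ref{C:rat}]
The theorem is Theorem~\ref{T:main}(1) with $\nu=\rho-1$. In the corollary $2r_2\ge d-1$, so $\mu(K)\ge1/2$ by \eqref{2trans}, while $\rho-1\ge2$ and $\kappa=0$.
\end{proof}

Theorem~\ref{T:main}(2) gives a result for every curve with $\rho\ge2$, including the bielliptic curves of \cite[\S5]{BBBM}.

\begin{corollary}
If $\rho\ge2$, the map \eqref{log} is injective and $r<(n(K)+1)g$, then $B$ is finite.
\end{corollary}

\section{Examples}\label{S:ex}

In these examples, $p$ is any good prime at which \eqref{log} is injective.

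\begin{example}\label{E:trinomial}
The field $K_d=\Q[x]/(x^d-x-1)$ has Galois group $S_d$ by~\cite{Osa87}, and $r_2=\lfloor(d-1)/2\rfloor$. By Corollary~\ref{C:ell}, the equations of \cite{BBBM} have finitely many solutions for every elliptic curve over $K_d$ of rank at most $\lfloor(d+1)/2\rfloor$.
\end{example}

\begin{example}
Let $X$ be a modular curve $X_0^+(q)$ or $X_{\mathrm{ns}}^+(q)$ of prime level and genus $g\ge3$, with a $K$-point. Its Jacobian is isogenous over $\Q$ to a product of abelian varieties with real multiplication, so $\rho\ge g$. All conjugates of $X$ are isomorphic. Nevertheless, Corollary~\ref{C:rat} shows that $B$ is finite for $K=K_d$ with $d$ odd, and for every totally complex field with Galois group $S_d$.
\end{example}

\begin{example}
Let $K/\Q$ be a totally complex Galois extension with group $A_5$. The nontrivial irreducible representations have dimensions $3,3,4,5$, and an involution has traces $-1,-1,0,1$ on them. Hence $\mu(K)=2/5$, and $B$ is finite for every curve over $K$ with $\rho\ge4$.
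\end{example}

\end{document}
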